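\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\Wbf}{\mathbf{W}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{system}{System}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
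\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of almost-sure exponential scalar mixing\\
for the stochastic Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bedrossian, Blumenthal and Punshon-Smith proved that the 2D Navier--Stokes
equations and the 3D hyperviscous Navier--Stokes equations, driven by
non-degenerate noise, almost surely mix passive scalars at an exponential rate.
We give a short proof of their theorem that uses no Lyapunov exponent,
projective process, Malliavin calculus or Harris theorem. By incompressibility,
the two-point semigroup loses exactly as much squared $L^2$ norm as it creates
variance. A Girsanov coupling of nearby pairs of particles and an elementary
inequality of Hardy type show that this variance is a fixed fraction of the
whole. The moments of the random prefactor are bounded in terms of the initial
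enstrophy (in 2D) or energy (in 3D) alone.
\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

A dye carried by an incompressible fluid on the torus $\T^d=\R^d/2\pi\Z^d$ has,
if diffusion is neglected, a concentration $g_t$ that solves
\begin{equation}\label{eq:transport}
\partial_t g_t+u_t\cdot\nabla g_t=0,\qquad g_0=g .
\end{equation}
The $L^2$ norm of $g_t$ is constant, and mixing is measured by the decay of
negative Sobolev norms. In terms of the Lagrangian flow
\[
\frac{\dee}{\dee t}\phi^t(x)=u_t(\phi^t(x)),\qquad \phi^0(x)=x,
\]
this is the decay of the correlations $\int f\,(g\circ\phi^t)\,\dee x$.
Bedrossian, Blumenthal and Punshon-Smith \cite{BBPS} showed that these decay
exponentially, with probability one, when $u_t$ solves a randomly forced
Navier--Stokes system. Their proof takes some sixty pages and starts from the
main theorem of a second paper \cite{BBPSchaos}. The purpose of this paper is to
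prove the same result from well-posedness of the fluid equations, the energy
balance and Girsanov's theorem.

We first recall the setting of \cite{BBPS}, and then state the theorem and
compare the proof with earlier ones.

\subsection{The fluid models}\label{sec:models}

Let $d\in\{2,3\}$. Write $\Hbf^r$ for the space of mean-zero, divergence-free
fields on $\T^d$ with norm $\norm{u}_{H^r}=\|(-\Delta)^{r/2}u\|_{L^2}$. The energy
space is $\Wbf=\Hbf^1$ if $d=2$ and $\Wbf=\Hbf^0$ if $d=3$. Let $\{e_m\}$ be the
real Fourier basis of $\Hbf^0$, indexed by pairs $m=(k,i)$ of a frequency
$k\in\Z^d_0=\Z^d\setminus\{0\}$ and a polarization $1\le i\le d-1$. The noise is
\[
QW_t=\sum_m q_m e_m W^m_t,\qquad Qe_m=q_me_m,
\]
where the $W^m$ are independent Brownian motions on the canonical space
$(\Omega,\mathcal F,(\mathcal F_t),\PP)$.

\begin{assumption}\label{a:noise}
For some $\alpha>\frac{5d}{2}$ we have $|q_m|\approx|k|^{-\alpha}$ for all $m=(k,i)$.
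\end{assumption}

The phase space is $\Hbf=\Hbf^\sigma$ for any fixed
$\sigma\in(\alpha-2(d-1),\alpha-\frac d2)$. Thus
\begin{equation}\label{eq:exponents}
\tfrac d2+2<\alpha-2(d-1)<\sigma<\alpha-\tfrac d2\le\alpha-1 .
\end{equation}
The velocity starts from $u_0=u\in\Hbf$ and solves one of the following systems,
with arbitrary $\nu,\nu'>0$.

\begin{system}[Navier--Stokes, $d=2$]\label{sys:2}
\[
\partial_tu_t+u_t\cdot\nabla u_t+\nabla p_t=\nu\Delta u_t+Q\dot W_t,
\qquad \Div u_t=0 .
\]
\end{system}

\begin{system}[Hyperviscous Navier--Stokes, $d=3$]\label{sys:3}
\[
\partial_tu_t+u_t\cdot\nabla u_t+\nabla p_t
=\nu'\Delta u_t-\nu\Delta^2u_t+Q\dot W_t,\qquad \Div u_t=0 .
\]
\end{system}

As in \cite{BBPS}, we take the classical well-posedness theory as given
\cite{KS,DPZ96}.

\begin{proposition}\label{prop:WP}
For each $u\in\Hbf$, either system has a unique global adapted mild solution
$(u_t)$ with continuous paths in $\Hbf$. It is a measurable function of $u$ and
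the Brownian path, and it is a Markov process.
\end{proposition}

We write $P_t$ for its Markov semigroup. Since $\Hbf\subset C^2$, the flow
$\phi^t=\phi^t_u$ consists of volume-preserving diffeomorphisms.

\subsection{Main result and discussion}\label{sec:main}

\begin{theorem}\label{thm:main}
Consider System \ref{sys:2} or \ref{sys:3} under Assumption \ref{a:noise}. There
are $c_0,C_0>0$, depending only on the parameters of the system, with the
following property. Given $s>0$ and $p\ge1$, put $\hat\gamma=c_0\min\{s,1/p\}$.
Then there is a measurable $D:\Omega\times\Hbf\to[1,\infty)$ such that, for every
$u\in\Hbf$:
\begin{itemize}
\item[(i)] almost surely, for all mean-zero $f,g\in H^s(\T^d)$ and all $t\ge0$,
\[
\left|\int f(x)\,g(\phi^t_u(x))\,\dee x\right|
\le D(\omega,u)\,e^{-\hat\gamma t}\norm{f}_{H^s}\norm{g}_{H^s};
\]
\item[(ii)] $\E\,D(\cdot,u)^p\le C_0\,(1+\norm{u}_{\Wbf})$.
\end{itemize}
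\end{theorem}

This contains the main theorem of \cite{BBPS} (Theorem 1.3 in the arXiv version).
That theorem concerns initial data that are generic for the stationary measure.
It asserts (i), with $\hat\gamma\gtrsim s/p$ when $s\le1$, together with the bound
$\E D^p\lesssim_{p,\eta,s}(1+\norm{u}_\Hbf^2)^{p\beta}\exp(\eta\norm{u}_\Wbf^2)$
for some $\beta\ge2$ and all $\eta>0$. Since $g_t=g\circ(\phi^t)^{-1}$, duality
turns (i) into a statement about \eqref{eq:transport}.

\begin{corollary}
Almost surely, $\norm{g_t}_{H^{-s}}\le De^{-\hat\gamma t}\norm{g}_{H^s}$ for all
mean-zero $g\in H^s$ and all $t\ge0$.
\end{corollary}

Like \cite{BBPS}, we follow Dolgopyat, Kaloshin and Koralov \cite{DKK} in
deducing almost-sure mixing from averaged mixing for a pair of particles. The
difficulty is that two nearby particles might stay together for a long time. In
\cite{BBPS} this is ruled out by a Lyapunov function that blows up on the
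diagonal, in the spirit of \cite{BS}. Its construction needs the positive
Lyapunov exponent of \cite{BBPSchaos}, a spectral gap for the projective process
obtained by Malliavin calculus, and perturbation theory for a twisted semigroup.
A Harris theorem then finishes the proof. The same general scheme underlies the
criterion of \cite{BCZG} and the work of Cooperman and Rowan \cite{CR}. The latter
treats 2D Navier--Stokes with finitely many forced modes. It already obtains a
prefactor that is polynomial in the initial enstrophy, and it uses a smoothing
estimate with the correct scaling at the diagonal, as we do in Proposition
\ref{prop:coupling}. Spectral gaps and decay in Sobolev spaces are derived from
expansion on average in \cite{BFPS,DD}.

Lyapunov exponents have been avoided before for explicit velocity fields. This is
done for self-similar white-in-time Gaussian fields in \cite{CZDG}, for strong
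alternating shears in \cite{BC}, and for randomly translated cellular flows by
Navarro-Fern\'andez and Seis \cite{NFS}. The last of these is closest to our point
of view. It proves $L^2$ decay for the two-point equation by hypocoercivity, in a
weighted $H^1$ norm that degenerates on the diagonal, and it relies on commutator
computations for one finite-dimensional model. Our coupling takes the place of
those computations. We know of no earlier proof for the Navier--Stokes equations
that does not pass through a positive Lyapunov exponent.

\begin{remark}
Our coupling uses the lower bound on $|q_m|$ at every frequency. We therefore do
not recover the degenerate forcing of \cite{CR}, nor the separate theorem of
\cite{BBPS} on hypoelliptic finite-dimensional models. The pointwise geometric
ergodicity of the two-point motion, an intermediate result of \cite{BBPS}, is
neither used nor proved here.
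\end{remark}

\section{Outline of the proof}\label{sec:outline}

This section states the main steps. They are carried out in Sections
\ref{sec:prelim}--\ref{sec:finish}.

\subsection{Correlation decay via $L^2$ decay for the two-point motion}

For a pair $z=(x,y)\in\T^{2d}$, let $\delta(z)=\dist(x,y)$ be its separation, and
let $\Dc=\{\delta=0\}$ be the diagonal. Put $\Phi^t(z)=(\phi^t(x),\phi^t(y))$. The
process $(u_t,\Phi^t(z))$ is Markov, with semigroup
\[
P^{(2)}_t\psi(u,z)=\E_u\,\psi(u_t,\Phi^t(z)) .
\]

\begin{theorem}\label{thm:2pt}
There are $C,c>0$ such that, for all bounded measurable mean-zero
$\psi:\T^{2d}\to\R$, all $u\in\Hbf$ and all $t\ge0$,
\[
\big\|P^{(2)}_t\psi(u,\cdot)\big\|_{L^2(\T^{2d})}
\le C(1+\norm{u}_\Wbf)\,e^{-ct}\norm{\psi}_{L^2(\T^{2d})} .
\]
\end{theorem}

For bounded mean-zero $f,g$ this gives
\begin{equation}\label{eq:second}
\E_u\Big(\int f\,(g\circ\phi^t)\,\dee x\Big)^2
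=\int (f\otimes f)\,P_t^{(2)}(g\otimes g)(u,\cdot)\,\dee z
\le C(1+\norm{u}_\Wbf)e^{-ct}\norm{f}_{L^2}^2\norm{g}_{L^2}^2 .
\end{equation}
Theorem \ref{thm:main} follows by summing \eqref{eq:second} over Fourier modes;
see Section \ref{sec:finish}.

\subsection{The variance identity}

Call a bounded measurable $\psi:\Hbf\times\T^{2d}\to\R$ \emph{centered} if
$\int\psi(u,z)\,\dee z=0$ for every $u$, and set
\[
\Nc\psi(u)=\int\psi(u,z)^2\,\dee z .
\]
The map $\Phi^t$ preserves volume, and $u_t$ does not depend on $z$. Hence
$P^{(2)}_t$ preserves the class of centered functions, and
$\int\E_u\psi(u_t,\Phi^t(z))^2\,\dee z=\E_u\Nc\psi(u_t)$. In other words,
\begin{equation}\label{eq:variance}
\Nc(P^{(2)}_t\psi)(u)+\int\Var_u\big[\psi(u_t,\Phi^t(z))\big]\,\dee z
=P_t(\Nc\psi)(u).
\end{equation}
To get decay, we show that the variance term controls the first term.

\subsection{Coupling and a Poincar\'e inequality}

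\begin{definition}
Let $0<\tau\le\frac14$. We say that $z'$ is \emph{$\tau$-close} to $z$ if
$z\notin\Dc$ and $\dist(z,z')\le\tau\,\delta(z)$.
\end{definition}

A bounded change of the force can displace a pair by a fixed fraction of its
separation, however small the separation is. This leads to the following
estimate, proved in Section \ref{sec:coupling}.

\begin{proposition}\label{prop:coupling}
For each $R>0$ there are $\tau\in(0,\frac14]$ and $C>0$ with the following
property. Let $\norm{u}_{H^{\sigma+1}}\le R$, let $\psi$ be bounded and measurable,
and let $F(z)$ and $S(z)$ be the mean and the standard deviation of
$\psi(u_1,\Phi^1(z))$. Then
\[
|F(z)-F(z')|\le C\big(S(z)+S(z')\big)
\qquad\text{whenever $z'$ is $\tau$-close to $z$.}
\]
\end{proposition}

The second ingredient is deterministic and is proved in Section
\ref{sec:poincare}. Its hypothesis is modelled on Haj{\l}asz's pointwise
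definition of a gradient \cite{Haj}.

\begin{proposition}\label{prop:poincare}
Let $\tau\in(0,\frac14]$, and let $F$ and $S\ge0$ be bounded measurable functions
on $\T^{2d}$ such that $|F(z)-F(z')|\le S(z)+S(z')$ whenever $z'$ is $\tau$-close
to $z$. Then
\[
\inf_{b\in\R}\norm{F-b}_{L^2}\le C_\tau\norm{S}_{L^2}.
\]
\end{proposition}

\begin{corollary}\label{cor:contraction}
For each $R>0$ there is $\kappa\in(0,1)$ such that every centered $\psi$ satisfies
\[
\Nc(P_1^{(2)}\psi)(u)\le(1-\kappa)\,P_1(\Nc\psi)(u)
\qquad\text{whenever }\norm{u}_{H^{\sigma+1}}\le R .
\]
\end{corollary}

\begin{proof}
The function $F=P_1^{(2)}\psi(u,\cdot)$ has mean zero, so the two propositions
give $\norm{F}_{L^2}^2\le C_*\norm{S}_{L^2}^2$ with $C_*=C_*(R)$. By
\eqref{eq:variance}, $\norm{F}_{L^2}^2+\norm{S}_{L^2}^2=P_1(\Nc\psi)(u)$. Take
$\kappa=1/(1+C_*)$.
\end{proof}

For all other $u$, the same inequality holds with $\kappa=0$, by
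\eqref{eq:variance}. So nothing is lost while the velocity is large, and we need
no moment bounds on $\nabla\phi^t$. It is enough that $(u_t)$ returns often to a
ball of $\Hbf^{\sigma+1}$. This gives Theorem \ref{thm:2pt}; see Section
\ref{sec:iteration}.

\begin{remark}
Proposition \ref{prop:poincare} is what replaces the positive Lyapunov exponent.
The dilation $(x,x+w)\mapsto(x,x+(1-\tau)w)$ moves each pair to a $\tau$-close
one, but it changes volume by a fixed factor. So no function concentrated near
$\Dc$ can be almost invariant under it in $L^2$. This is also the mechanism of
Hardy's inequality.
\end{remark}

\subsection{Notation}

We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ if also $Y\lesssim X$.
Constants may always depend on $d,\nu,\nu',Q,\sigma$, but never on the pairs
$z,z'$. A subscript $u$ on $\E$, $\PP$ or $\Var$ indicates the initial velocity.
For a vector field $v$ and $z=(x,y)$ we write $v(z)=(v(x),v(y))\in\R^{2d}$. For
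$a=(a^1,a^2)\in\R^{d}\times\R^d$ and $z\notin\Dc$, set
\[
|a|_z=|a^1|+\frac{|a^2-a^1|}{\delta(z)} .
\]
The following bounds are immediate from the mean value theorem and the
boundedness of $\delta$:
\begin{equation}\label{eq:znorm}
|a|_z\lesssim\frac{|a|}{\delta(z)},\qquad
|v(z)|_z\lesssim\norm{v}_{C^1},\qquad
\big|\big(\nabla v(x)a^1,\nabla v(y)a^2\big)\big|_z\lesssim\norm{v}_{C^2}|a|_z .
\end{equation}

\section{Preliminaries, drift condition and regularity}\label{sec:prelim}

This section collects standard facts about the velocity alone.

\subsection{Preliminaries}

Let $B(u,v)$ be the Leray projection of $u\cdot\nabla v$. Let $A=-\nu\Delta$ if
$d=2$ and $A=-\nu'\Delta+\nu\Delta^2$ if $d=3$. The mild form of both systems is
\begin{equation}\label{eq:mild}
u_t=e^{-tA}u-\int_0^te^{-(t-s)A}B(u_s,u_s)\,\dee s+Z_t,
\qquad Z_t=\int_0^te^{-(t-s)A}Q\,\dee W_s .
\end{equation}
For $r,j\ge0$ we have the usual smoothing and product estimates
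\begin{align}
\|e^{-tA}v\|_{H^{r+j}}&\lesssim t^{-\frac{j}{2(d-1)}}\norm{v}_{H^r},
\label{eq:smoothing}\\
\norm{B(u,v)}_{H^{r-1}}&\lesssim
\norm{u}_{H^2}\norm{v}_{H^r}+\norm{u}_{H^r}\norm{v}_{H^2},
\label{eq:product}
\end{align}
where the second uses the divergence form of $B$ and $H^2\subset L^\infty$. They
imply that, for a given path $Z$, equation \eqref{eq:mild} has at most one
solution that is continuous in $\Hbf$.

A stochastic convolution has continuous paths in a Hilbert space if
$\int_0^1t^{-b}\|e^{-tA}Q\|_{HS}^2\,\dee t<\infty$ for some $b>0$, the
Hilbert--Schmidt norm being taken into that space \cite[Section 5.3]{DPZ}. For
$0<\varepsilon<\min\{1,\alpha-\frac d2-\sigma\}$ we have
$\sum_mq_m^2|k|^{2\sigma+2}e^{-2\nu|k|^2t}\lesssim t^{\varepsilon-1}$. So $Z$ is
continuous in $\Hbf^{\sigma+1}$.

By \eqref{eq:smoothing} with $j=\frac32$ and \eqref{eq:product}, the integral of
$B$ in \eqref{eq:mild} is half a derivative smoother than $(u_t)$. Use this twice,
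restarting at a positive time if necessary. It follows that $(u_t)$ is continuous
in $\Hbf^{\sigma+1}$ for $t>0$, and also at $t=0$ if $u\in\Hbf^{\sigma+1}$.

\subsection{Drift condition and regularity}

Let $V(u)=\norm{u}_\Wbf^2$ and $\mathcal E=\sum_mq_m^2\norm{e_m}_\Wbf^2$. In both
systems $\langle B(u,u),u\rangle_\Wbf=0$ and
$\langle Au,u\rangle_\Wbf\ge\nu\norm{u}_{H^2}^2\ge\nu V(u)$. It\^o's formula gives
$\frac{\dee}{\dee t}\E V(u_t)+2\nu\,\E\norm{u_t}_{H^2}^2\le\mathcal E$. With
$b_0=\mathcal E/2\nu$, it follows that
\begin{equation}\label{eq:drift}
P_tV\le e^{-2\nu t}V+b_0,\qquad
\E_u\int_0^1\norm{u_t}_{H^2}^2\,\dee t\le\frac{V(u)}{2\nu}+b_0 .
\end{equation}
Higher norms are needed only with probability one half.

\begin{lemma}\label{lem:regularity}
For each $R>0$ there is $K>0$ such that:
\begin{itemize}
\item[(a)] if $\norm{u}_{H^{\sigma+1}}\le R$, then
$\PP_u\big(\sup_{t\le1}\norm{u_t}_{H^{\sigma+1}}<K\big)\ge\frac12$;
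\item[(b)] if $u\in\Hbf$ and $\norm{u}_\Wbf\le R$, then
$\PP_u\big(\norm{u_1}_{H^{\sigma+1}}<K\big)\ge\frac12$.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases $\norm{u}_\Wbf\le R$. By \eqref{eq:drift} there is $M=M(R)$ such
that, with probability at least $\frac12$,
\[
\int_0^1\norm{u_t}_{H^2}^2\,\dee t+\sup_{t\le1}\norm{Z_t}_{H^{\sigma+1}}^2\le M .
\]
Work on this event. The difference $\bar u_t=u_t-Z_t$ solves
$\partial_t\bar u_t+A\bar u_t=-B(u_t,u_t)$. For $0\le r\le\sigma+1$, the $H^r$
energy estimate and \eqref{eq:product} give
\[
\frac{\dee}{\dee t}\norm{\bar u_t}_{H^r}^2+\nu\norm{\bar u_t}_{H^{r+1}}^2
\le\nu^{-1}\norm{B(u_t,u_t)}_{H^{r-1}}^2
\lesssim\norm{u_t}_{H^2}^2\big(\norm{\bar u_t}_{H^r}^2+M\big).
\]
By Gr\"onwall's inequality, for any $t_0\in[0,1]$,
\begin{equation}\label{eq:gronwall}
\sup_{t_0\le t\le1}\norm{\bar u_t}_{H^r}^2
+\int_{t_0}^1\norm{\bar u_t}_{H^{r+1}}^2\,\dee t
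\le C_M\big(1+\norm{\bar u_{t_0}}_{H^r}^2\big).
\end{equation}
The case $t_0=0$, $r=\sigma+1$ gives (a).

For (b), let $n=\lceil\sigma\rceil+1$. By \eqref{eq:gronwall}, an $H^r$ bound on
$\bar u$ at a time $t_0\le r/n$ yields an $H^{r+1}$ bound at some time in
$[t_0,t_0+1/n]$. Start from the $L^2$ bound at time $0$ and apply this for
$r=0,\dots,n-1$. We get an $H^n$ bound, hence an $H^{\sigma+1}$ bound, at some time
in $[0,1]$. A last use of \eqref{eq:gronwall} carries it to time $1$.
\end{proof}

\section{Coupling of nearby pairs: proof of Proposition \ref{prop:coupling}}
\label{sec:coupling}

We change the force so that the pair started at $z'$ lands on the pair started at
$z$, while the final velocity is unchanged. This is a coupling by change of
measure, as in \cite{ATW} and, for position--velocity systems, \cite{GW}. The main
point is that its cost is uniform up to the diagonal.

\subsection{Prescribing the velocity at two points}

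Let $\Xc$ be the space of mean-zero, divergence-free trigonometric polynomials
with frequencies $|k|_\infty\le2$. It is finite-dimensional and translation
invariant. We give it the $L^2$ norm $\norm{\cdot}$, which is equivalent on $\Xc$
to every Sobolev norm. The next lemma is a scale-invariant form of the spanning
condition in \cite[Section 6.1]{BBPS}.

\begin{lemma}\label{lem:interp}
There are linear maps $I_z:\R^{2d}\to\Xc$, smooth in $z\notin\Dc$, such that for
all $a,b\in\R^{2d}$,
\[
(I_za)(z)=a,\qquad\norm{I_za}\lesssim|a|_z,\qquad
\norm{(b\cdot\nabla_z)I_za}\lesssim|a|_z|b|_z .
\]
\end{lemma}

\begin{proof}
Let $w=y-x$, represented in $(-\pi,\pi]^d$, so that $|w|=\delta(z)$. Let
$\Xc_0=\{v\in\Xc:v(0)=0\}$, and let $T_w:\Xc_0\to\R^d$ be evaluation at $w$. Then
$\norm{T_w}\lesssim|w|$ and $\norm{\nabla_wT_w}\lesssim1$. We claim that
\begin{equation}\label{eq:span}
\norm{T_w^*n}\gtrsim|w|\qquad\text{for all unit vectors }n\in\R^d .
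\end{equation}
Choose $i$ with $|w_i|\ge|w|/\sqrt d$ and any $j\ne i$. One of $w_j$ and $w_i+w_j$
is at distance at least $|w_i|/2$ from $2\pi\Z$. So there are two distinct nonzero
$k\in\{0,1\}^d$ with $\dist(k\cdot w,2\pi\Z)\gtrsim|w|$. They are not parallel, so
for one of them the projection $n'$ of $n$ onto $k^\perp$ satisfies
$n\cdot n'=|n'|^2\gtrsim1$. The fields
\[
\zeta\mapsto n'\sin(k\cdot\zeta),\qquad
\zeta\mapsto n'\big(\cos(k\cdot\zeta)-\cos(2k\cdot\zeta)\big)
\]
belong to $\Xc_0$. Since
$|\sin\theta|+|\cos\theta-\cos2\theta|\gtrsim\dist(\theta,2\pi\Z)$, one of them
satisfies $|n\cdot v(w)|\gtrsim|w|$. This proves \eqref{eq:span}.

The matrix $G_w=T_wT_w^*$ therefore has $\|G_w^{-1}\|\lesssim|w|^{-2}$, and
$\norm{\nabla_wG_w}\lesssim|w|$. So the right inverse $T_w^+=T_w^*G_w^{-1}$
satisfies $\|T_w^+\|\lesssim|w|^{-1}$ and $\|\nabla_wT_w^+\|\lesssim|w|^{-2}$.

Given $a=(a^1,a^2)$, let $v_a\in\Xc$ be the field whose $i$-th component is
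$a^1_i\cos\zeta_{i+1}$, with indices modulo $d$. Then $v_a(0)=a^1$. Define
\[
(I_za)(x+\cdot)=v_a+T_w^+\big(a^2-v_a(w)\big).
\]
This field equals $a^1$ at $x$ and $a^2$ at $y$. The vector $a^2-v_a(w)$ is
$O(|w||a|_z)$, and its $w$-derivative is $O(|a|_z)$. In the coordinates $(x,w)$,
it follows that $I_za$ and its $x$-derivative are $O(|a|_z)$, while its
$w$-derivative is $O(|a|_z/|w|)$. The vector $b$ has components $(b^1,b^2-b^1)$ in
these coordinates, which gives the last bound.
\end{proof}

\subsection{Defining the control}

We would like to add a field from $\Xc$ to the velocity. But the resulting change
in the nonlinearity is only as smooth as $\nabla u_t$, which is too rough to lie
in the range of $Q$. We absorb it in a corrector $\rho_t$ that solves a parabolic
equation, and then remove the corrector with a cutoff in time. Such cutoffs are
familiar from the Bismut--Elworthy--Li formula \cite{EL}. The construction is
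deterministic.

\begin{lemma}\label{lem:control}
For each $K>0$ there are $\tau\in(0,\frac14]$ and $C_1>0$ with the following
property. Let $z'$ be $\tau$-close to $z$. To every continuous path
$(u_t)_{0\le t\le\tau}$ in the ball $\{\norm{\cdot}_{H^{\sigma+1}}\le K\}$ of
$\Hbf^{\sigma+1}$ one can assign $v\in C([0,\tau];\Hbf^\alpha)$ and
$h\in C([0,\tau];\Hbf^0)$ such that:
\begin{itemize}
\item[(a)] $v_0=v_\tau=0$ and
$\partial_tv_t+Av_t+B(u_t+v_t,u_t+v_t)-B(u_t,u_t)=Qh_t$;
\item[(b)] the pair carried by $(u_t+v_t)$ from $z'$ and the pair carried by
$(u_t)$ from $z$ coincide at time $\tau$;
\item[(c)] $\norm{h_t}_{L^2}\le C_1$, and $h_t$ is a measurable function of
$(u_s)_{s\le t}$.
\end{itemize}
\end{lemma}

\begin{proof}
Implicit constants in this proof depend on $K$ but not on $\tau$. Choose smooth
$\chi,\eta:[0,\tau]\to[0,1]$, with $j$-th derivatives $O(\tau^{-j})$, such that
\[
\chi=1\text{ near }0,\qquad\chi=0\text{ on }[\tfrac\tau2,\tau],\qquad
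\eta=1\text{ on }[0,\tfrac\tau2],\qquad\eta_\tau=0 .
\]

\emph{Step 1: the path of the second pair.}
Write $z'=z+\xi$ with $|\xi|\le\tau\delta(z)$. Let $\Phi^t$ be the two-point flow
of $(u_t)$, and set $z'_t=\Phi^t(z+\chi_t\xi)$. Then $z'_0=z'$,
$z'_\tau=\Phi^\tau(z)$, and
\begin{equation}\label{eq:path}
\dot z'_t=u_t(z'_t)+a_t,\qquad
a_t=\dot\chi_t\,\nabla\Phi^t(z+\chi_t\xi)\,\xi .
\end{equation}
Note that $a_0=0$ and $\eta_ta_t=a_t$. Since $\norm{u_t}_{C^2}\lesssim1$,
Gr\"onwall's inequality bounds $\nabla\phi^t$, $(\nabla\phi^t)^{-1}$,
$\nabla^2\phi^t$ and $\partial_t\nabla\phi^t$ by a constant. Also
$\delta(z+\chi_t\xi)\ge(1-\sqrt2\,\tau)\delta(z)\ge\delta(z)/2$. Hence
$\delta(z'_t)\gtrsim\delta(z)$, $|a_t|\lesssim\delta(z)$ and
$|\dot a_t|\lesssim\delta(z)/\tau$. By \eqref{eq:znorm},
\begin{equation}\label{eq:abounds}
|a_t|_{z'_t}+|\dot z'_t|_{z'_t}\lesssim1,\qquad
|\dot a_t|_{z'_t}\lesssim\tau^{-1}.
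\end{equation}

\emph{Step 2: the corrector.}
For $\rho\in\Hbf^\alpha$ define
\[
\ell_t(\rho)=I_{z'_t}\big(a_t-\rho(z'_t)\big),\qquad
\tilde v=\rho+\ell_t(\rho),\qquad
N_t(\rho)=B(u_t,\tilde v)+B(\tilde v,u_t)+\eta_tB(\tilde v,\tilde v).
\]
Whatever $\rho$ is, we have $\tilde v(z'_t)=a_t$. By Lemma \ref{lem:interp},
\eqref{eq:znorm} and \eqref{eq:abounds}, the affine map $\ell_t$ satisfies
$\norm{\ell_t(\rho)}\lesssim1+\norm{\rho}_{H^\alpha}$. Since $\alpha>\sigma+1$,
\eqref{eq:product} shows that $N_t$ maps the unit ball of $\Hbf^\alpha$ into
$\Hbf^\sigma$, with bound and Lipschitz constant $O(1)$. By \eqref{eq:smoothing}
and \eqref{eq:exponents}, $e^{-tA}:\Hbf^\sigma\to\Hbf^\alpha$ has norm
$O(t^{-\theta})$, where $\theta=\frac{\alpha-\sigma}{2(d-1)}<1$. So the right side
of
\begin{equation}\label{eq:rho}
\rho_t=-\int_0^te^{-(t-s)A}N_s(\rho_s)\,\dee s
\end{equation}
has bound and Lipschitz constant $O(\tau^{1-\theta})$ on the unit ball of
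$C([0,\tau];\Hbf^\alpha)$. Fix $\tau=\tau(K)$ so that both are at most $\frac12$.
Then \eqref{eq:rho} has a unique solution in that ball.

The derivative $\partial_t\rho_t=-A\rho_t-N_t(\rho_t)$ is continuous and $O(1)$ in
$\Hbf^{\alpha-2(d-1)}$, which embeds in $C^2$ by \eqref{eq:exponents}. Abbreviate
$\ell_t=\ell_t(\rho_t)$. By \eqref{eq:znorm} and \eqref{eq:abounds},
$|\frac{\dee}{\dee t}[\rho_t(z'_t)]|_{z'_t}\lesssim1$. Lemma \ref{lem:interp}
therefore gives
\begin{equation}\label{eq:ell}
\norm{\partial_t\ell_t}\lesssim
|\dot z'_t|_{z'_t}\,|a_t-\rho_t(z'_t)|_{z'_t}
+\Big|\dot a_t-\frac{\dee}{\dee t}[\rho_t(z'_t)]\Big|_{z'_t}
\lesssim\tau^{-1}.
\end{equation}

\emph{Step 3: the control.}
Set
\[
v_t=\eta_t(\rho_t+\ell_t),\qquad
Qh_t=\dot\eta_t(\rho_t+\ell_t)+\eta_t(\partial_t\ell_t+A\ell_t).
\]
We have $v_0=0$ because $\rho_0=0$ and $a_0=0$, and $v_\tau=0$ because
$\eta_\tau=0$. The equation in (a) follows from
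\[
B(u_t+v_t,u_t+v_t)-B(u_t,u_t)=\eta_tN_t(\rho_t)=-\eta_t(\partial_t\rho_t+A\rho_t).
\]
Next, $v_t(z'_t)=\eta_ta_t=a_t$. So \eqref{eq:path} says that $z'_t$ is carried by
$u_t+v_t$, which proves (b). By \eqref{eq:ell}, the expression defining $Qh_t$ is
continuous and $O(\tau^{-1})$ in $\Hbf^\alpha$. Assumption \ref{a:noise} then gives
$\norm{h_t}_{L^2}\lesssim\tau^{-1}$. Finally, $z'_t$, $a_t$, their time derivatives
and the Picard iterates of \eqref{eq:rho} at time $t$ are measurable functions of
$(u_s)_{s\le t}$. The same is then true of $\rho_t$, $\partial_t\rho_t$ and $h_t$.
\end{proof}

\subsection{Change of measure}

\begin{proof}[Proof of Proposition \ref{prop:coupling}]
Take $K$ from Lemma \ref{lem:regularity}(a), and $\tau,C_1$ from Lemma
\ref{lem:control}. Let $t_*$ be the first time at which
$\norm{u_t}_{H^{\sigma+1}}=K$. The event $\Omega_0=\{t_*\ge\tau\}$ has probability
at least $\frac12$. Apply Lemma \ref{lem:control} to the stopped path
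$(u_{t\wedge t_*})$, and extend $v$ and $h$ by zero after time $\tau$. The process
$h$ is adapted and bounded by $C_1$. By Girsanov's theorem
\cite[Section 10.2]{DPZ}, $W'_t=W_t+\int_0^th_s\,\dee s$ is a cylindrical Wiener
process under the probability measure $M\,\dee\PP$, where
\[
M=\exp\Big(-\int_0^\tau\langle h_t,\dee W_t\rangle_{L^2}
-\frac12\int_0^\tau\norm{h_t}_{L^2}^2\,\dee t\Big).
\]
Moreover $\E M^{-1}\le e^{C_1^2}$, because $M^{-1}$ is the product of
$\exp\int_0^\tau\norm{h_t}_{L^2}^2\dee t$ and an exponential martingale of mean one.

Let $X=\psi(u_1,\Phi^1(z))$. Let $X'$ be the same quantity with the noise $W'$ in
place of $W$ and the initial pair $z'$ in place of $z$. Under $M\,\dee\PP$ it has
mean $F(z')$ and standard deviation $S(z')$. On $\Omega_0$, Lemma
\ref{lem:control}(a) and uniqueness for \eqref{eq:mild} show that the velocity
driven by $W'$ is $u_t+v_t$. By Lemma \ref{lem:control}(b), the two velocities and
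the two pairs then agree from time $\tau$ on. Thus $X'=X$ on $\Omega_0$, and by
Cauchy--Schwarz,
\begin{align*}
\tfrac12|F(z)-F(z')|
&\le\E|X-F(z)|+\E|X'-F(z')|\\
&\le S(z)+\big(\E M^{-1}\big)^{1/2}\big(\E\,M|X'-F(z')|^2\big)^{1/2}
\le S(z)+e^{C_1^2/2}S(z').\qedhere
\end{align*}
\end{proof}

\section{Exponential decay for the two-point motion}

\subsection{Poincar\'e inequality: proof of Proposition \ref{prop:poincare}}
\label{sec:poincare}

Let $\lambda=1-\tau$ and $U_r=\{\delta<r\}$. The set
$\mathcal K=\T^{2d}\setminus U_\lambda$ is compact and connected, since in the
coordinates $(x,y-x)$ it is the product of $\T^d$ with the complement of a small
ball. Cover it by finitely many open balls $O_i$ of radius $\tau/4$ centered in
$\mathcal K$. We have $\delta\ge\frac12$ on each $O_i$, so any point of $O_i$ is
$\tau$-close to any other. Let $F_i$ be the average of $F$ over $O_i$. Averaging
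the hypothesis over $z'\in O_i$ gives
\[
\norm{F-F_i}_{L^2(O_i)}\le2\norm{S}_{L^2},\qquad\text{and hence}\qquad
|O_i\cap O_j|^{1/2}\,|F_i-F_j|\le4\norm{S}_{L^2}.
\]
By connectedness, any two of the balls are joined by a chain of overlapping ones.
After subtracting the constant $F_1$ from $F$, we therefore have
$\norm{F}_{L^2(\mathcal K)}\le C_\tau\norm{S}_{L^2}$.

The map $\Lambda(x,x+w)=(x,x+\lambda w)$, for $|w|<1$, sends $U_1$ onto $U_\lambda$
with Jacobian $\lambda^d$. Off the diagonal, $\Lambda z$ is $\tau$-close to $z$, so
$|F\circ\Lambda|\le|F|+S+S\circ\Lambda$. Taking norms in $L^2(U_1)$, we get
\[
\lambda^{-d/2}\norm{F}_{L^2(U_\lambda)}
\le\norm{F}_{L^2(U_\lambda)}+\norm{F}_{L^2(\mathcal K)}
+(1+\lambda^{-d/2})\norm{S}_{L^2}.
\]
Since $\lambda^{-d/2}>1$, the first term on the right can be absorbed into the
left side. \qed

\subsection{Iteration: proof of Theorem \ref{thm:2pt}}\label{sec:iteration}

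We combine Corollary \ref{cor:contraction} with the drift condition by adding a
large constant to $V$, a device borrowed from Hairer and Mattingly \cite{HM}.

Let $a_0=e^{-2\nu}$ and $V_0=4b_0/(1-a_0)$. By Lemma \ref{lem:regularity}(b), there
is a closed ball $\mathcal C\subset\Hbf^{\sigma+1}$ about the origin such that
$\PP_u(u_1\in\mathcal C)\ge\frac12$ whenever $V(u)\le V_0$. Take $\kappa$ from
Corollary \ref{cor:contraction} for this ball. Put
$\Theta=1-\kappa\mathbf 1_{\mathcal C}$, and define a positive operator by
$\mathcal T\varphi=P_1(\Theta\varphi)$. For every centered $\psi$, the corollary
and \eqref{eq:variance} give
\[
\Nc(P_1^{(2)}\psi)\le\Theta\,P_1(\Nc\psi)\qquad\text{on all of }\Hbf .
\]
Now let $\psi$ be as in Theorem \ref{thm:2pt}. By \eqref{eq:variance},
$\Nc(P^{(2)}_t\psi)\le\norm{\psi}_{L^2}^2$ for all $t$, which settles the case
$t<1$. For $n=\lfloor t\rfloor\ge1$, apply the last display $n$ times, starting
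from $P^{(2)}_{t-n}\psi$. Since $\Theta\le1$, this gives
\begin{equation}\label{eq:iterate}
\Nc(P_t^{(2)}\psi)\le\norm{\psi}_{L^2}^2\,\mathcal T^{n-1}1 .
\end{equation}

Let $L=4b_0/\kappa$. By \eqref{eq:drift},
$\mathcal T(L+V)\le LP_1\Theta+a_0V+b_0$. Where $V\le V_0$, we have
$LP_1\Theta\le L(1-\kappa/2)=L-2b_0$. Where $V>V_0$, we have $LP_1\Theta\le L$ and
$2b_0\le\frac{1-a_0}2V$. In both cases
\[
\mathcal T(L+V)\le L-b_0+\tfrac{1+a_0}{2}V\le e^{-2c}(L+V),\qquad
e^{-2c}:=\max\big\{1-\tfrac\kappa4,\tfrac{1+a_0}2\big\}<1 .
\]
Hence $\mathcal T^{n-1}1\le e^{-2c(n-1)}(1+V/L)$. Insert this in
\eqref{eq:iterate} and take square roots. \qed

\section{Correlation decay: proof of Theorem \ref{thm:main}}\label{sec:finish}

Fix $u\in\Hbf$ and write $U=1+\norm{u}_\Wbf$. Let $\{\hat e_k\}_{k\in\Z^d_0}$ be the
real orthonormal Fourier basis of the mean-zero functions on $\T^d$, and put
\[
\Gamma_{kl}(t)=\int\hat e_k\,(\hat e_l\circ\phi^t)\,\dee x,\qquad\text{so that}\qquad
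\dot\Gamma_{kl}(t)=\int\hat e_k\,\big((u_t\cdot\nabla\hat e_l)\circ\phi^t\big)\,\dee x .
\]
By \eqref{eq:second}, $\E\,\Gamma_{kl}(t)^2\lesssim Ue^{-ct}$. Volume preservation
gives $|\dot\Gamma_{kl}(t)|\lesssim|l|\norm{u_t}_{L^2}$, so
$\E\,\dot\Gamma_{kl}(t)^2\lesssim|l|^2U^2$ by \eqref{eq:drift}. Let $\gamma=c/4$.
The fundamental theorem of calculus and Cauchy--Schwarz yield
\[
\E\sup_{t\ge0}e^{\gamma t}\Gamma_{kl}(t)^2
\le1+\int_0^\infty e^{\gamma t}\,
\E\big(\gamma\Gamma_{kl}^2+2|\Gamma_{kl}\dot\Gamma_{kl}|\big)\,\dee t
\lesssim|l|\,U^2 .
\]
Since $d\le3$, the quantity
\[
Y(\omega,u)=1+\sum_{k,l\in\Z^d_0}|k|^{-6}|l|^{-6}
\sup_{t\ge0}e^{\gamma t}\Gamma_{kl}(t)^2
\]
satisfies $\E Y\lesssim U^2$. It is jointly measurable, because the suprema may be
taken over rational times.

Consider the operator $g\mapsto g\circ\phi^t$ on mean-zero functions. Its norm
from $H^3$ to $H^{-3}$ is at most its Hilbert--Schmidt norm, which is at most
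$(Ye^{-\gamma t})^{1/2}$. It is also an isometry of $L^2$. By interpolation, on the
event $\{Y<\infty\}$ we have
\[
\left|\int f\,(g\circ\phi^t)\,\dee x\right|
\le\big(Ye^{-\gamma t}\big)^{\vartheta/2}
\norm{f}_{H^{3\vartheta}}\norm{g}_{H^{3\vartheta}}
\]
for all $\vartheta\in[0,1]$, all $t\ge0$ and all mean-zero $f,g\in H^{3\vartheta}$.

Choose $\vartheta=\frac13\min\{s,1/p\}$. Set $D=Y^{\vartheta/2}$ where $Y$ is
finite, and $D=1$ elsewhere. Since $3\vartheta\le s$, we obtain (i) with
$c_0=\gamma/6$. Since $p\vartheta\le1$, we have $\E D^p\le(\E Y)^{1/2}\lesssim U$,
which is (ii). \qed

\end{document}
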